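\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}

\title[Unbounded dynamics for the Klein-Gordon-Schr\"{o}dinger system]
{A short proof of unbounded dynamics for the four-dimensional
Klein-Gordon-Schr\"{o}dinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we revisit a theorem of Hamano, Kikuchi and Tomioka on the
Klein-Gordon-Schr\"{o}dinger system in $\R^{4}$: radial solutions starting in
a certain potential well blow up in finite time or are unbounded in the energy
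space. We derive it from one elementary variational inequality and one virial
identity with an explicit weight. The same inequality gives a short
construction of the standing waves on the boundary of the well, which are
strongly unstable. As a further application of the identity, we show that the
blow-up always occurs in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Klein-Gordon-Schr\"{o}dinger system
\begin{equation}\label{kgs}
\begin{cases}
i \p_{t} u + \Delta u = -2uv & \qquad \mbox{in $[0,\infty) \times \R^{4}$}, \\
\p_{t}^{2} v - \Delta v + v = |u|^{2} & \qquad \mbox{in $[0,\infty) \times \R^{4}$},
\end{cases}
\end{equation}
in which a complex-valued nucleon field $u$ and a real-valued meson field $v$
are coupled through the Yukawa interaction.

Our aim is to simplify the proof of the main theorem of Hamano, Kikuchi and
Tomioka~\cite[Theorem 1.5]{HKT} on the unboundedness of solutions to
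\eqref{kgs}. We also reprove the existence and the strong instability of the
associated standing waves \cite[Theorems 1.2 and 1.6]{HKT}. No result of
\cite{HKT} is assumed. The asymptotics of the minimizers
\cite[Theorems 1.3 and 1.4]{HKT} play no role in these statements and are not
discussed here.

We write $r = |x|$, $\|f\| = \|f\|_{L^{2}}$ and
$\langle f, g\rangle = \mathrm{Re}\int f \overline{g}$. Integrals without
limits are taken over $\R^{4}$. On
$X := H^{1}(\R^{4}, \mathbb{C}) \times H^{1}(\R^{4}, \R) \times L^{2}(\R^{4}, \R)$,
the energy is
\begin{equation}\label{energy}
\E(u, v, w) := \K(u, v) + \|v\|^{2} + \|w\|^{2}, \quad
\K(u, v) := \|\nabla u\|^{2} + \|\nabla v\|^{2} - 2 \int |u|^{2} v .
\end{equation}
The following local theory is standard (see Appendix~\ref{sec:cauchy}).

\begin{theorem}\label{thm-lwp}
Each $(u_{0}, v_{0}, v_{1}) \in X$ is the initial value of a unique maximal
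solution $(u, v, \p_{t} v) \in C([0, T_{\max}), X)$ to \eqref{kgs}. The mass
$\|u\|^{2}$, the energy $\E(u, v, \p_{t} v)$ and radial symmetry are preserved.
If $T_{\max} < \infty$, then the $X$-norm of the solution tends to infinity as
$t \uparrow T_{\max}$.
\end{theorem}

A pair $(e^{i \omega t} \varphi, \psi)$ solves \eqref{kgs}, and is then called
a \textit{standing wave}, when
\begin{equation}\label{sp}
- \Delta \varphi + \omega \varphi = 2 \varphi \psi, \qquad
- \Delta \psi + \psi = |\varphi|^{2} \qquad \mbox{in $\R^{4}$}.
\end{equation}

\begin{definition}
We call this standing wave \emph{strongly unstable} if every neighborhood of
$(\varphi, \psi, 0)$ in $X$ contains the initial value of a solution for which
either $T_{\max} < \infty$, or $T_{\max} = \infty$ and
$\limsup_{t \to \infty} \|(u, v, \p_{t} v)(t)\|_{X} = \infty$.
\end{definition}

Let us recall some earlier work. In three dimensions, Kikuchi and
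Ohta~\cite{KO} proved the orbital instability of ground states with small
frequency. Localized virial arguments for radial solutions go back to Ogawa and
Tsutsumi~\cite{OgTs}. Merle~\cite{Merle} and Guo, Nakanishi and Wang~\cite{GNW}
used them to obtain blow-up in finite or infinite time for the Zakharov system,
and Ohta and Todorova~\cite{OhTo} did so for Klein-Gordon equations. For the
Zakharov system in $\R^{4}$, Guo and Nakanishi~\cite{GN} showed that the
$L^{2}$-norm of the wave component decides the dynamics below the ground state.
Recently, Nguyen and Dinh~\cite{ND} and Liu~\cite{Liu} replaced cut-off
functions by explicit weights. They excluded infinite-time blow-up of radial
negative-energy solutions for a quadratic Schr\"{o}dinger system and for the
Zakharov system, respectively.

\subsection{Constrained minimization problem}
Following \cite{HKT}, for $m > 0$ we set
\begin{align*}
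S(m) & := \{ (u, v) \in H^{1} \times H^{1} \colon \|u\|^{2} = m, \; \K(u, v) = 0 \}, \\
\E^{\K}(m) & := \inf_{(u, v) \in S(m)} \E(u, v, 0) = \inf_{(u, v) \in S(m)} \|v\|^{2},
\end{align*}
and $m_{*} := \inf\{ m > 0 \colon S(m) \neq \emptyset \}$.

\begin{theorem}[{\cite[Theorem 1.2]{HKT}}]\label{thm-min}
For every $m > m_{*}$, the infimum $\E^{\K}(m)$ is attained by a pair of
positive, radial and radially decreasing functions which solves \eqref{sp} for
some $\omega > 0$.
\end{theorem}

\subsection{Unboundedness of solutions to \eqref{kgs}}
The potential well is the set
\[
\mathcal{R}_{-}(m) := \{ (u, v, w) \in X \mbox{ radial} \colon
\|u\|^{2} = m, \; \E(u, v, w) < \E^{\K}(m), \; \K(u, v) < 0 \}.
\]
The main theorem and its consequence read as follows.

\begin{theorem}[Unboundedness, {\cite[Theorem 1.5]{HKT}}]\label{thm-main}
Let $m > m_{*}$. For every solution to \eqref{kgs} starting in
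$\mathcal{R}_{-}(m)$, either $T_{\max} < \infty$, or $T_{\max} = \infty$ and
\[
\limsup_{t \to \infty} \|(u(t), v(t), \p_{t} v(t))\|_{X} = \infty.
\]
\end{theorem}

\begin{theorem}[Strong instability, {\cite[Theorem 1.6]{HKT}}]\label{thm-inst}
Let $m > m_{*}$, and let $(\varphi, \psi)$ be a radial minimizer for
$\E^{\K}(m)$ which solves \eqref{sp}. Then $(\varphi, \psi, 0)$ belongs to the
closure of $\mathcal{R}_{-}(m)$ in $X$, and $(e^{i \omega t} \varphi, \psi)$ is
strongly unstable.
\end{theorem}

With a little more work, the second alternative in Theorem~\ref{thm-main} can
be ruled out. This appears to be new.

\begin{theorem}[Finite-time blow-up]\label{thm-finite}
Let $m > m_{*}$. Every solution to \eqref{kgs} starting in
$\mathcal{R}_{-}(m)$ has $T_{\max} < \infty$.
\end{theorem}

\begin{remark}
As in \cite{HKT}, we combine a potential well with a virial functional. The
proofs are shorter for three reasons.
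\begin{enumerate}
\item[\textrm{(i)}]
In \cite[Lemmas 5.2 and 5.3]{HKT}, the invariance of the well is proved first.
A uniform negative bound for $\K$ is then obtained by contradiction, using
sequences of times and the monotonicity of $\E^{\K}$. We read both facts off
\eqref{energy} at once, with an explicit constant.
\item[\textrm{(ii)}]
The virial estimate of \cite[Lemmas 5.4--5.6]{HKT} involves two cut-off
functions, three identities and ten remainder terms. We apply a single
skew-symmetric operator, built from $(1 + r^{2}/R^{2})^{-1}$, to both
components. Only one explicit quadratic form and one cubic term remain.
\item[\textrm{(iii)}]
In Theorem~\ref{thm-min}, we exchange the constraint and the functional, so
that each component of a minimizer minimizes $\K$ on an $L^{2}$-sphere or ball.
This removes the proof that the two constraints are independent, as well as the
comparison arguments for the signs of the multipliers.
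\end{enumerate}
\end{remark}

Section~\ref{sec-min} contains the variational inequality (Lemma~\ref{lem-key})
and the proof of Theorem~\ref{thm-min}. Theorems~\ref{thm-main} and
\ref{thm-inst} are proved in Section~\ref{sec:well}. The whole proof of
Theorem~\ref{thm-main} consists of Lemmas~\ref{lem-key}, \ref{lem-gap},
\ref{lem-virial} and one further paragraph. Section~\ref{sec:finite} is needed
only for Theorem~\ref{thm-finite}.

\section{Existence of a minimizer for $\E^{\K}(m)$}\label{sec-min}
The next lemma merges the two amplitude scalings used in
\cite[Lemmas 2.4 and 2.8]{HKT}.

\begin{lemma}\label{lem-key}
If $0 < \|u\|^{2} \leq m$ and $\K(u, v) \leq 0$, then
$\|v\|^{2} \geq \E^{\K}(m)$. Equality is possible only if $(u, v) \in S(m)$.
\end{lemma}

\begin{proof}
Since $u \neq 0$ and $\K(u, v) \leq 0$, we have $v \neq 0$. With
$a := \sqrt{m}/\|u\| \geq 1$,
\[
\K(a u, v) = a^{2} \K(u, v) - (a^{2} - 1) \|\nabla v\|^{2} \leq 0 < \K(a u, 0).
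\]
Hence $(a u, s v) \in S(m)$ for some $s \in (0, 1]$, and
$\E^{\K}(m) \leq s^{2} \|v\|^{2} \leq \|v\|^{2}$. Equality forces $s = 1$. Then
$\K(au, v) = 0$, and so $a = 1$ and $\K(u, v) = 0$.
\end{proof}

The dilation $T_{\lambda} f := \lambda^{2} f(\lambda \,\cdot)$ preserves the
$L^{2}$-norm. Applied to both $u$ and $v$, it multiplies each term of
$\K(u, v)$ by $\lambda^{2}$.

\begin{proof}[Proof of Theorem~\ref{thm-min}]
Put $e := \E^{\K}(m)$. Since $S(m') \neq \emptyset$ for some $m' \in (0, m)$,
Lemma~\ref{lem-key} gives $e < \infty$. Take $(u_{n}, v_{n}) \in S(m)$ with
$\|v_{n}\|^{2} \to e$. As in \cite{HKT}, we replace $u_{n}, v_{n}$ by the
symmetric decreasing rearrangements of $|u_{n}|, |v_{n}|$. This keeps the
$L^{2}$-norms and does not increase $\K$
\cite[Theorem 3.4 and Lemma 7.17]{LL}. After a dilation,
\[
\|\nabla u_{n}\|^{2} + \|\nabla v_{n}\|^{2} \leq 2 \int u_{n}^{2} v_{n} = 1.
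\]
The embedding $H^{1}_{\mathrm{rad}}(\R^{4}) \subset L^{3}(\R^{4})$ is
compact~\cite{Strauss}. Thus a subsequence converges, weakly in $H^{1}$ and
strongly in $L^{3}$, to a non-negative, radial, non-increasing pair
$(\varphi, \psi)$ with $2 \int \varphi^{2} \psi = 1$. It satisfies
$0 < \|\varphi\|^{2} \leq m$, $\K(\varphi, \psi) \leq 0$ and
$\|\psi\|^{2} \leq e$, so it is a minimizer by Lemma~\ref{lem-key}.

The same lemma shows that $\K(u, v) \geq 0 = \K(\varphi, \psi)$ whenever
$\|u\|^{2} = m$ and $\|v\|^{2} \leq e$. In particular, $\varphi$ minimizes
$\K(\cdot, \psi)$ on an $L^{2}$-sphere, and $\psi$ minimizes
$\K(\varphi, \cdot)$ on an $L^{2}$-ball. Therefore
\[
- \Delta \varphi + \omega \varphi = 2 \varphi \psi, \qquad
- \Delta \psi + \mu \psi = \varphi^{2}
\]
for some $\omega \in \R$ and $\mu \geq 0$. Testing the first equation with
$\varphi$ and using $\K(\varphi, \psi) = 0$, we get
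$\omega m = \|\nabla \psi\|^{2} > 0$. If $\mu = 0$, then
$|\xi|^{2} \widehat{\psi}(\xi) = \widehat{\varphi^{2}}(\xi)$ is continuous and
non-zero at $\xi = 0$, which is impossible for
$\widehat{\psi} \in L^{2}(\R^{4})$. Hence $\mu > 0$.

Now $\psi = (\mu - \Delta)^{-1} \varphi^{2}$ and
$\varphi = (\omega - \Delta)^{-1} (2 \varphi \psi)$. Each is the convolution of
a positive, strictly decreasing radial kernel with a non-zero, non-negative,
non-increasing radial function, so each is positive and strictly decreasing.
Finally, for $\lambda = \mu^{-1/2}$, the minimizer
$(T_{\lambda} \varphi, T_{\lambda} \psi)$ solves \eqref{sp} with frequency
$\omega/\mu$.
\end{proof}

\section{Dynamics in the potential well $\mathcal{R}_{-}(m)$}\label{sec:well}
From now on, $(u, v)$ is a solution to \eqref{kgs} with initial value
$(u_{0}, v_{0}, v_{1}) \in \mathcal{R}_{-}(m)$. We put
$E := \E(u_{0}, v_{0}, v_{1})$ and $\delta := \E^{\K}(m) - E > 0$. Note that
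$\delta$ is finite by Lemma~\ref{lem-key}.

\begin{lemma}\label{lem-gap}
We have $\K(u(t), v(t)) \leq - \delta$ for all $t \in [0, T_{\max})$.
\end{lemma}

\begin{proof}
At any time when $\K(u, v) \leq 0$, the conservation laws, \eqref{energy} and
Lemma~\ref{lem-key} give $\K(u, v) \leq E - \|v\|^{2} \leq - \delta$. So the
continuous function $\K(u(t), v(t))$, which is negative at $t = 0$, takes no
value in $(-\delta, 0]$.
\end{proof}

For $R > 0$, we define
\[
\zeta := \frac{1}{1 + r^{2}/R^{2}}, \qquad
h := \frac{1}{2} \operatorname{div} (\zeta x) = \zeta + \zeta^{2}, \qquad
L = L_{R} := \zeta\, x \cdot \nabla + h.
\]
The weight satisfies
\begin{equation}\label{weight}
r^{2} \zeta = R^{2} (1 - \zeta), \quad
r \zeta \leq \frac{R}{2}, \quad
r \p_{r} \zeta = - 2 \zeta (1 - \zeta), \quad
\Delta h = - \frac{24}{R^{2}} \zeta^{4}.
\end{equation}
The operator $L \colon H^{1} \to L^{2}$ is bounded, and
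$\langle L f, g \rangle = - \langle f, L g \rangle$. For radial $f \in H^{2}$,
integration by parts gives
\begin{equation}\label{comm}
- \langle L f, \Delta f \rangle
= \int \p_{r}(r \zeta) |\nabla f|^{2} - \frac{1}{2} \int (\Delta h) |f|^{2}
= \|\nabla f\|^{2} - D_{R}(f),
\end{equation}
where
\[
D_{R}(f) := \int (1 - \zeta)(1 + 2 \zeta) |\nabla f|^{2}
- \frac{12}{R^{2}} \int \zeta^{4} |f|^{2}.
\]

\begin{lemma}\label{lem-virial}
The function
$I_{R}(t) := \frac{1}{2} \langle L u, i u \rangle - \langle L v, \p_{t} v \rangle$
satisfies
\begin{equation}\label{virial}
I_{R}' = \K(u, v) - D_{R}(u) - D_{R}(v) + \int (1 - \zeta)(2 + \zeta) |u|^{2} v .
\end{equation}
\end{lemma}

\begin{proof}
By the skew-symmetry of $L$, \eqref{kgs} and \eqref{comm},
\begin{align*}
I_{R}' & = \langle L u, i \p_{t} u \rangle - \langle L v, \p_{t}^{2} v \rangle \\
& = \|\nabla u\|^{2} - D_{R}(u) + \|\nabla v\|^{2} - D_{R}(v)
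- \langle L u, 2 u v \rangle - \langle L v, |u|^{2} \rangle.
\end{align*}
To justify the last expression in the energy space, convolve \eqref{kgs} in $x$
with a radial mollifier, compute as above, and integrate in $t$. The mollifier
can then be removed, because $u, v$ are continuous in $H^{1}$ and
$\p_{t} v, uv, |u|^{2}$ are continuous in $L^{2}$ (recall that
$H^{1} \subset L^{4}$). Finally,
\[
\langle L u, 2 u v \rangle + \langle L v, |u|^{2} \rangle
= \int \left( \zeta\, x \cdot \nabla (|u|^{2} v) + 3 h |u|^{2} v \right)
= \int h |u|^{2} v,
\]
and $2 - h = (1 - \zeta)(2 + \zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If the assertion fails, then $T_{\max} = \infty$ and the solution is bounded in
$X$. Since $v$ is radial, the Cauchy-Schwarz inequality gives
$r |v| \leq r \int_{r}^{\infty} |\p_{r} v| \, ds \leq \|\nabla v\|$. Moreover,
$1 - \zeta \leq r/(2R)$ by \eqref{weight}, and
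$D_{R}(f) \geq - 12 R^{-2} \|f\|^{2}$. Thus Lemmas~\ref{lem-gap} and
\ref{lem-virial} yield
\[
I_{R}' \leq - \delta + \frac{12}{R^{2}} (m + \|v\|^{2})
+ \frac{3m}{2R} \|\nabla v\| \leq - \frac{\delta}{2}
\qquad \mbox{for all $t \geq 0$},
\]
once $R$ is fixed large enough. But $I_{R}$ is bounded, because
$L \colon H^{1} \to L^{2}$ is. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inst}]
We use the data of \cite[Lemma 5.1]{HKT}. Let
$e := \E^{\K}(m) = \|\psi\|^{2} > 0$ and $k(s) := \K(\varphi, s \psi)$. Then
$k(1) = 0$, and testing the second equation of \eqref{sp} with $\psi$ gives
$k'(1) = -2e$. Fix $\lambda > 1$. The radial triple
$(T_{\lambda} \varphi, s T_{\lambda} \psi, 0)$ has mass $m$, and on it
\[
\K = \lambda^{2} k(s), \qquad \E - e = \lambda^{2} k(s) + (s^{2} - 1) e.
\]
Both expressions vanish at $s = 1$, with negative derivatives
$-2 \lambda^{2} e$ and $2 (1 - \lambda^{2}) e$. So the triple lies in
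$\mathcal{R}_{-}(m)$ for all $s > 1$ close to $1$. Letting $s \downarrow 1$ and
then $\lambda \downarrow 1$, we obtain the first assertion. The second follows
from Theorem~\ref{thm-main}.
\end{proof}

\section{Blow-up in finite time}\label{sec:finite}
To prove Theorem~\ref{thm-finite}, we let $R$ shrink to zero linearly in time,
with a power of $R$ as an integrating factor. This idea is due to
Liu~\cite{Liu}. For \eqref{kgs}, the obstacle is the negative term of
$D_{R}(v)$, which is large for small $R$ and is not controlled by the conserved
mass. It turns out that, for our weight, $D_{R}$ is a sum of squares.

\begin{lemma}\label{lem-square}
For every $R > 0$ and every radial $f \in H^{1}$, we have
\begin{align}
\|L f\|^{2} + \|\zeta (1 - \zeta) f\|^{2} & \leq R^{2} D_{R}(f), \label{sq1} \\
\|\p_{R} (R^{3} L_{R} f)\| & \leq 7 R^{3} D_{R}(f)^{1/2}, \label{sq2} \\
\|(1 - \zeta) f\|_{L^{\infty}}^{2} & \leq R^{-3} \|f\| \, D_{R}(f)^{1/2}. \label{sq3}
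\end{align}
\end{lemma}

\begin{proof}
Put $p := \zeta (1 + \zeta)(1 + 2 \zeta)$. Expanding the square of
$L f = \zeta (r \p_{r} f + (1 + \zeta) f)$ and integrating the cross term
$p \, x \cdot \nabla |f|^{2}$ by parts, we get
\[
\int (2 + \zeta^{-1}) |L f|^{2}
= R^{2} \int (1 - \zeta)(1 + 2 \zeta) |\nabla f|^{2}
+ \int \left( (\zeta - 3) p - r \p_{r} p \right) |f|^{2}.
\]
By \eqref{weight},
$(\zeta - 3) p - r \p_{r} p = - \zeta + 2 \zeta^{2} - 3 \zeta^{3} - 10 \zeta^{4}$.
Hence
\[
R^{2} D_{R}(f) = \int (2 + \zeta^{-1}) |L f|^{2}
+ \int \zeta (1 - \zeta)(1 - \zeta + 2 \zeta^{2}) |f|^{2},
\]
which implies \eqref{sq1}. Next, $R \p_{R} \zeta = 2 \zeta (1 - \zeta)$ gives
$R \p_{R} L_{R} f = 2 (1 - \zeta)(L f + \zeta^{2} f)$, so \eqref{sq2} follows
from \eqref{sq1}. Finally, $g := (1 - \zeta) f$ vanishes at infinity and
satisfies
\[
g = R^{-2} r^{2} \zeta f, \qquad
\p_{r} g = R^{-2} r \left( L f - \zeta (1 - \zeta) f \right).
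\]
Since $dx = 2 \pi^{2} r^{3} dr$ on radial functions,
\[
\|g\|_{L^{\infty}}^{2} \leq 2 \int_{0}^{\infty} |g| |\p_{r} g| \, dr
\leq \pi^{-2} R^{-4} \|f\| \, \|L f - \zeta (1 - \zeta) f\|.
\]
Together with \eqref{sq1}, this proves \eqref{sq3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
The positive constants $C, C_{1}, C_{2}$ below depend only on $m$, $E$ and
$\delta$. We set
\[
F(t, R) := R^{3} I_{R}(t), \qquad G(t, R) := - \K(u, v) + D_{R}(u) + D_{R}(v).
\]
Both partial derivatives of $F$ are continuous on
$[0, T_{\max}) \times (0, \infty)$. By Lemma~\ref{lem-gap} and \eqref{sq1}, the
three terms of $G$ are non-negative and $G \geq \delta$. Hence
\[
\|u\|^{2} + \|v\|^{2} + \|\p_{t} v\|^{2} = m + E - \K(u, v) \leq C G.
\]
It follows from \eqref{virial}, \eqref{sq3} and \eqref{sq2} that
\[
\p_{t} F \leq - R^{3} G + C (R^{3} G)^{1/2} \leq - \tfrac{1}{2} R^{3} G + C_{1},
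\qquad |\p_{R} F| \leq C_{2} R^{3} G.
\]
With $\nu := 1/(4 C_{2})$, we obtain
$(\p_{t} - \nu \p_{R}) F \leq - \delta R^{3}/4 + C_{1}$.

Let $0 < T < T_{\max}$, and integrate this inequality along $R = \nu (T - t)$,
$0 \leq t < T$. The solution is bounded in $X$ on $[0, T]$, so
$F(t, \nu(T - t)) \to 0$ as $t \uparrow T$. Dividing by $\nu^{3} T^{4}$, we
find
\[
\frac{\delta}{16} \leq \frac{I_{\nu T}(0)}{T} + \frac{C_{1}}{\nu^{3} T^{3}}.
\]
As $R \to \infty$, the functions $r \zeta / R \leq 1/2$ tend to zero pointwise.
By dominated convergence, $\|L_{R} f\| = o(R)$ for each $f \in H^{1}$, and so
$I_{R}(0) = o(R)$. The last inequality therefore fails for all large $T$, which
shows that $T_{\max} < \infty$.
\end{proof}

\appendix

\section{Cauchy problem}\label{sec:cauchy}
We include the standard argument, which rests on the endpoint Strichartz
estimate of Keel and Tao~\cite{KT}: the solution to
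$i \p_{t} u + \Delta u = -f$ on $[0, T] \times \R^{4}$ satisfies
\[
\|u\|_{C_{t} L^{2}_{x}} + \|u\|_{L^{2}_{t} L^{4}_{x}}
\leq C \big( \|u(0)\| + \|f\|_{L^{2}_{t} L^{4/3}_{x}} \big).
\]

\begin{proof}[Proof of Theorem~\ref{thm-lwp}]
Multiplication is bounded from $H^{1} \times H^{1}$ to
$W^{1, 4/3} \cap L^{2}$. We apply the above estimate to $u$ and $\nabla u$, and
the energy estimate to $v$. The Duhamel terms of \eqref{kgs} are then quadratic
maps on $C([0, T], X)$ of norm $O(T^{1/2})$ for $T \leq 1$. The contraction
principle gives a unique solution for a time depending only on the norm of the
data, with $\nabla u \in L^{2}_{t} L^{4}_{x}$. The blow-up alternative and the
preservation of radial symmetry follow.

Pairing the first equation with $i u$ shows that the mass is conserved. With
$f = 2 u v$, we also have, in integrated form,
\begin{gather*}
\frac{d}{dt} \|\nabla u\|^{2} = 2 \langle \nabla u, i \nabla f \rangle, \qquad
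\frac{d}{dt} \left( \|\nabla v\|^{2} + \|v\|^{2} + \|\p_{t} v\|^{2} \right)
= 2 \langle |u|^{2}, \p_{t} v \rangle, \\
\frac{d}{dt} \int |u|^{2} v
= \langle \nabla u, i \nabla f \rangle + \langle |u|^{2}, \p_{t} v \rangle.
\end{gather*}
These identities follow by mollifying in $x$, because
$\nabla u \in L^{2}_{t} L^{4}_{x}$ and $\nabla f \in L^{2}_{t} L^{4/3}_{x}$
(cf.\ Ozawa~\cite{Oz}). They give the conservation of energy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GN}
Z. Guo and K. Nakanishi,
\emph{The Zakharov system in 4D radial energy space below the ground state},
Amer. J. Math. \textbf{143} (2021), 1527--1600.

\bibitem{GNW}
Z. Guo, K. Nakanishi and S. Wang,
\emph{Global dynamics below the ground state energy for the Zakharov system in
the 3D radial case}, Adv. Math. \textbf{238} (2013), 412--441.

\bibitem{HKT}
M. Hamano, H. Kikuchi and K. Tomioka,
\emph{Constrained minimization problem and unbounded dynamics for the
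four-dimensional Klein-Gordon-Schr\"{o}dinger system}, arXiv:2611.06094.

\bibitem{KT}
M. Keel and T. Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KO}
H. Kikuchi and M. Ohta,
\emph{Instability of standing waves for the Klein-Gordon-Schr\"{o}dinger
system}, Hokkaido Math. J. \textbf{37} (2008), 735--748.

\bibitem{LL}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Liu}
J. Liu,
\emph{Finite-time blow-up for radial negative-energy solutions of the Zakharov
system in two and three dimensions}, arXiv:2611.38976.

\bibitem{Merle}
F. Merle, \emph{Blow-up results of viriel type for Zakharov equations},
Comm. Math. Phys. \textbf{175} (1996), 433--455.

\bibitem{ND}
N. U. C. Nguyen and V. D. Dinh,
\emph{Finite-time blow-up for the four-dimensional mass-critical quadratic
nonlinear Schr\"{o}dinger system without mass resonance}, arXiv:2608.18453.

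\bibitem{OgTs}
T. Ogawa and Y. Tsutsumi,
\emph{Blow-up of $H^{1}$ solution for the nonlinear Schr\"{o}dinger equation},
J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{OhTo}
M. Ohta and G. Todorova,
\emph{Strong instability of standing waves for the nonlinear Klein-Gordon
equation and the Klein-Gordon-Zakharov system},
SIAM J. Math. Anal. \textbf{38} (2007), 1912--1931.

\bibitem{Oz}
T. Ozawa,
\emph{Remarks on proofs of conservation laws for nonlinear Schr\"{o}dinger
equations}, Calc. Var. Partial Differential Equations \textbf{25} (2006),
403--408.

\bibitem{Strauss}
W. A. Strauss, \emph{Existence of solitary waves in higher dimensions},
Comm. Math. Phys. \textbf{55} (1977), 149--162.

\end{thebibliography}

\end{document}
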